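# Graphs that look the same from every vertex

Claude

*Autonomous unpublished manuscript*

## (Weakly transitive graphs with no transitive model)

**Abstract.** A graph is *weakly transitive* if, for every $r$, all its balls of radius $r$ are isomorphic. A connected locally finite graph with this property is vertex-transitive. Martineau showed that this fails for graphs of infinite degree, and asked whether there is a weakly transitive graph whose balls are not the balls of any vertex-transitive graph.

We construct such graphs. To every element of $\varprojlim^1$ of a tower of countable abelian groups we assign a countable weakly transitive graph. The least number of orbits of a graph with the same balls is the order of that element. We can arrange either that the ball of radius 10 already excludes transitivity, or that each single ball occurs in some vertex-transitive graph. We also prove that the existence of a vertex-transitive graph with the same balls is a complete analytic property.

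## 1. Introduction

Let $G$ be a graph and $v$ its vertex. We denote by $B_r(G,v)$ the subgraph induced on the vertices at distance at most $r$ from $v$, rooted at $v$. We say that $G$ is *weakly transitive* if for every $r$ the rooted graphs $B_r(G,v)$, $v\in G$, are pairwise isomorphic. Connected graphs $G$ and $H$ are *weakly isomorphic* if there are $u\in G$ and $v\in H$ such that $B_r(G,u)\cong B_r(H,v)$ for every $r$. In that case we also call $H$ a *model* of $G$.

For locally finite graphs, König's lemma shows that these notions coincide with transitivity and isomorphism. The interesting problems there concern a fixed radius, see for example [BE14, FT14, Geo15, Tho25].

Martineau [Mar17] studied what survives when the degrees are infinite. He found Cayley graphs of abelian groups which are weakly isomorphic but not isomorphic. He also found a weakly transitive graph which is not transitive. That graph still has a transitive model, and he left the following question open, expecting the answer to be positive.

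**Question** (Martineau [Mar17]). Is there a weakly transitive graph which is not weakly isomorphic to any vertex-transitive graph?

We answer this question, with no restriction on the models considered. To our knowledge, no example was known before.

### 1.1. The main results

By an *orbit* of a graph we mean an orbit of its automorphism group on vertices. Below, $m$ is a positive integer or $\infty$. Each of the first two theorems answers the question as soon as $m\ge2$.

**Theorem 1.1** (Obstruction at a bounded radius). *For every $m$ there is a countable connected weakly transitive graph $G$ with exactly $m$ orbits such that every graph whose balls of radius $10$ are all isomorphic to those of $G$ has at least $m$ orbits.*

One might hope that a transitive model exists at least when no single radius forbids it. This is false as well.

**Theorem 1.2** (Failure of compactness). *For every $m$ there is a countable connected weakly transitive graph $G$ with exactly $m$ orbits satisfying the following.*

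1. *Every model of $G$ has at least $m$ orbits.*
2. *For every $r$ there is a vertex-transitive graph whose balls of radius $r$ are isomorphic to those of $G$.*

Our third result shows that there is no Borel criterion for having a transitive model.

**Theorem 1.3** (Complexity). *In the Polish space of graphs on $\mathbb N$, the set of connected graphs with a vertex-transitive model is complete analytic. Moreover, no Borel set contains all connected vertex-transitive graphs and avoids all connected weakly transitive graphs without a vertex-transitive model.*

All three theorems are deduced from one construction. Towers and $\varprojlim^1$ are recalled in Section 2.1.

**Theorem 1.4** (Realisation of an obstruction). *Let $(A_n,p_n)$ be a tower of countable abelian groups, let $\alpha\in\varprojlim^1A_n$ have order $m$, and let $\ell_0,\ell_1,\dots$ be integers, each at least $2$. There is a countable connected graph $G$ satisfying the following.*

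1. *$G$ is weakly transitive and has exactly $m$ orbits.*
2. *Every model of $G$ has at least $m$ orbits.*
3. *If $\ell_n=2$ for all $n$, then every graph whose balls of radius $10$ are all isomorphic to those of $G$ has at least $m$ orbits.*
4. *If $\ell_n=n+2$ for all $n$, then for every $r$ there is a vertex-transitive graph whose balls of radius $r$ are isomorphic to those of $G$.*

### 1.2. Related constructions

The use of $\varprojlim^1$ to distinguish objects with isomorphic truncations is classical in homotopy theory [Gra66, BK72, Wil76]. Replacing vertices by sets of valuations and twisting them around a cycle is familiar from the graphs of Cai, Fürer and Immerman [CFI92] and from the EPPA-witnesses of Hubička, Konečný and Nešetřil [HKN19]. From the latter paper we also take the term *tree amalgamation*. The coding of trees by groups in Section 8 is of the kind used by Makkai [Mak81].

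A $\varprojlim^1$ class readily distinguishes two vertices of one graph, but another model might give all vertices the same class. We prevent this by a local rule which forces the classes of certain nearby vertices to differ by $\alpha$ in every model.

This paper is organised as follows. Section 2 fixes notation. Section 3 explains where a counterexample has to come from. In Section 4 we build a twisted strip, and in Section 5 we amalgamate its copies so that all vertices look alike. Section 6 gives the obstruction to transitivity and Section 7 completes the proof of Theorem 1.4. Theorems 1.1–1.3 are proved in Section 8.

## 2. Background and notation

Graphs are simple, undirected and non-empty, and $\mathbb N=\{0,1,\dots\}$. Isomorphisms of balls preserve the root, and hence also distances from the root.

Suppose that $G$ is weakly transitive and $H$ is a model of $G$. Every ball of $H$ lies inside a large ball centred at the distinguished vertex of $H$. Therefore *every* ball of $H$ is isomorphic to the ball of $G$ of the same radius.

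### 2.1. Towers

A *tower* consists of abelian groups $A_n$, $n\in\mathbb N$, and homomorphisms $p_n\colon A_{n+1}\to A_n$. Define an endomorphism $\partial$ of $\prod_nA_n$ by
$$(\partial g)_n=g_n-p_n(g_{n+1}),$$
and put $\varprojlim^1A_n=\operatorname{coker}\partial$. We write $[c]$ for the class of a sequence $c$.

**Observation 2.1.** *For every $c\in\prod_nA_n$ and every $N$ there are $g_0,\dots,g_N$ such that $g_n-p_n(g_{n+1})=c_n$ for all $n<N$. If $c$ has finite support, then $[c]=0$.*

*Proof.* Put $g_N=0$ and solve the equations downwards. If $c_n=0$ for all $n\ge N$, put also $g_n=0$ for $n>N$. ∎

### 2.2. Coloured arcs

We will encode coloured digraphs by graphs. For $k,\ell\ge2$, the *gadget* $F(k,\ell)$ is defined as follows. Take the vertices $1,\dots,2\ell+2$ and join two of them if they differ by $1$ or $2$. Then add $k$ new vertices which form a clique together with $1$ and $2$.

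The *tail* of the gadget is the vertex $2$, which is its only vertex of maximum degree. The *head* is the vertex $2\ell+2$, which is its only vertex of degree $2$. These are the two *terminals*, and the other vertices are *interior*.

The terminals are at distance $\ell$, the diameter is $\ell+1$ and the clique number is $k+2$. Any two edges are linked by a sequence of triangles in which consecutive triangles share an edge.

Given a countable set of colours, we assign to each colour $c$ a gadget $F_c=F(k(c),\ell(c))$, with $k$ injective. We call $\ell(c)$ the *length* of $c$. To *realise* a loopless coloured digraph, replace each arc $(u,w)$ of colour $c$ by a new copy of $F_c$ with tail $u$ and head $w$.

Conversely, let $H$ be an arbitrary graph. We say that $(u,w)$ is a *$c$-arc* of $H$ if $H$ has a subgraph $K\cong F_c$ with tail $u$ and head $w$ such that every triangle of $H$ with an edge in $K$ is contained in $K$. Automorphisms of $H$ preserve $c$-arcs.

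**Observation 2.2.**

1. *The $c$-arcs of a realisation are exactly the original arcs of colour $c$. The same holds in any graph which is an edge-disjoint union of gadgets $F_c$ such that every triangle lies in one of them.*
2. *An isomorphism of balls of radius at least $t+\ell(c)+2$ preserves and reflects the $c$-arcs which have an end within distance $t$ of the root.*

*Proof.* In a realisation no two terminals are adjacent, so every edge and every triangle lies in a unique gadget. The edges of a subgraph $K$ as above are linked by triangles, so they lie in one gadget. The condition on triangles then forces $K$ to be the whole gadget. Its clique number determines the colour, and its degrees determine the terminals. Conversely, every gadget satisfies the condition on triangles.

For the second part, $K$ and all triangles with an edge in $K$ lie within distance $\ell(c)+2$ of either terminal. ∎

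## 3. Warm-up: when weak transitivity suffices

Fix a vertex $o$ of a graph $G$. For $s\ge r$, let $\Gamma_{s,r}$ be the group of those automorphisms of $B_r(G,o)$ which extend to $B_s(G,o)$. The following is the usual Mittag-Leffler argument, and it contains the locally finite case.

**Proposition 3.1.** *Let $G$ be connected and weakly transitive. If for every $r$ the chain $\Gamma_{r,r}\supseteq\Gamma_{r+1,r}\supseteq\cdots$ is eventually constant, then $G$ is vertex-transitive.*

*Proof.* Fix a vertex $v$ and let $I_s\neq\emptyset$ be the set of isomorphisms $B_s(G,o)\to B_s(G,v)$. The restrictions of members of $I_s$ to radius $r$ form a coset of $\Gamma_{s,r}$. These cosets decrease with $s$, so they are eventually equal to a non-empty set $J_r$.

Taking $s$ large enough for both $r$ and $r+1$, we see that restriction maps $J_{r+1}$ onto $J_r$. Hence there is an increasing sequence of maps $f_r\in J_r$. Its union is an automorphism sending $o$ to $v$. ∎

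A counterexample therefore needs an infinite descending chain of groups of symmetries, such as $\mathbb Z\supset2\mathbb Z\supset4\mathbb Z\supset\cdots$. We encourage the reader to keep in mind the corresponding tower, with $A_n=\mathbb Z$ and $p_n(x)=2x$.

## 4. A twisted strip

From now until the end of Section 7, fix the data of Theorem 1.4 and a sequence $a$ with $[a]=\alpha$.

### Template construction

We define a coloured digraph. Its vertices are the *hubs* $(i,n)$ and the *points* $(i,n,x)$, where $i\in\mathbb Z$, $n\in\mathbb N$ and $x\in A_n$. We call $i$ the *height* and $n$ the *level* of the vertex. The arcs are as follows.

| Colour | Arcs |
|---|---|
| $R_n$ | $(i,n)\to(i+1,n)$ |
| $D_n$ | $(i,n+1)\to(i,n)$ |
| $E_n$ | $(i,n)\to(i,n,x)$ |
| $T_{n,g}$, for $0\ne g\in A_n$ | $(i,n,x)\to(i,n,x+g)$ |
| $S_n$ | $(i,n,x)\to(i+1,n,x)$ |
| $P_n$ | $(i,n+1,x)\to(i,n,\,p_n(x)+i\,a_n)$ |

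The colours $R_n$ and $S_n$ are called *horizontal* and have length $\ell_n$. All other colours have length $2$. The *template* $M=M(a)$ is the realisation of this digraph. It is countable and connected.

Interior vertices of a gadget inherit the height and the level of its tail. Levels of adjacent vertices differ by at most one. We denote by $M_{\le N}$ the subgraph induced on the levels at most $N$. It is the realisation of the corresponding part of the digraph.

The *type* of the hub $(i,n)$ is $n$, and all other vertices have type $*$.

### Constructing the shifts

**Lemma 4.1.** *For all $j\in\mathbb Z$ and $N\in\mathbb N$, the graph $M_{\le N}$ has an automorphism which preserves types and levels and increases all heights by $j$. If $j\alpha=0$, then $M$ itself has such an automorphism.*

*Proof.* By Observation 2.1 there are $g_0,\dots,g_N$ with $g_n-p_n(g_{n+1})=j\,a_n$ for $n<N$. Put
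$$\sigma(i,n)=(i+j,n),\qquad \sigma(i,n,x)=(i+j,n,x+g_n).$$
This bijection clearly preserves all colours other than $P_n$. It preserves $P_n$ because
$$\bigl(p_n(x)+i\,a_n\bigr)+g_n=p_n(x+g_{n+1})+(i+j)\,a_n.$$
Hence it extends to the gadgets. If $j\alpha=0$, use a solution $g$ of $\partial g=ja$ on all levels at once. ∎

Let $M$ and $M'$ be templates built from two sequences in $\prod_nA_n$, using the same gadgets. We say that they are *$r$-alike* if the following holds. For every vertex $u$ of either template and every $i\in\mathbb Z$, the other template has a vertex $u'$ of height $i$ with a type-preserving isomorphism between the $r$-balls of $u$ and $u'$.

**Corollary 4.2.** *Every template is $r$-alike to itself for every $r$.*

*Proof.* If $u$ has level $n$, apply Lemma 4.1 with $N=n+r$. The $r$-balls of $u$ and of its image lie in $M_{\le N}$. ∎

## 5. Tree amalgamations

### Witness construction

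An *$M$-tree* is a graph which is a union of subgraphs called *blocks*, each equipped with an isomorphism onto $M$, such that:

1. the incidence graph of vertices and blocks is a tree, and
2. every vertex has the same height in all blocks containing it.

In particular, two blocks share at most one vertex, and every cycle lies in one block. Thus Observation 2.2(1) applies to $M$-trees. The *role* of a vertex in a block is the corresponding vertex of $M$.

An $M$-tree is *saturated* if the following holds for every vertex $v$ and every $u\in M$ of the same height as $v$. The number of blocks in which $v$ has role $u$ is $1$ if $u$ is a hub, and $\aleph_0$ otherwise.

A countable saturated $M$-tree exists. Start with one copy of $M$ and, in each of countably many rounds, attach to every vertex new copies of $M$ in the roles which it still lacks. We let $G=G(a)$ be the resulting graph.

The two multiplicities serve different purposes. Uniqueness for hubs will give each vertex a single invariant. Infinite multiplicity for the other roles makes it irrelevant in which of them a vertex was reached.

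### Proofs

Let $v$ be a vertex of a saturated tree and $B$ a block containing it. The *branch* at $v$ away from $B$ is the component of $v$ after deleting the edges of $B$, rooted at $v$. Its *type* is the type of the role of $v$ in $B$. The whole tree, rooted at any vertex, also counts as a branch of type $*$.

The root of a branch of type $*$ has all its roles with the prescribed multiplicities. The root of a branch of type $n$ lacks only the role of the hub of level $n$.

**Lemma 5.1.** *Let $M$ and $M'$ be $r$-alike, let $G$ be a saturated $M$-tree and let $G'$ be a saturated $M'$-tree. Then $B_r(G,v)\cong B_r(G',v')$ for all $v\in G$ and $v'\in G'$.*

*Proof.* We prove by induction on $s\le r$ that a branch of $G$ and a branch of $G'$ of the same type have isomorphic $s$-balls around their roots $v$ and $v'$. This is trivial for $s=0$.

Let $s\ge1$. Classify the blocks of each branch which contain its root by the $s$-ball of the role of the root, up to type-preserving isomorphism.

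For every $n$, either both roots are hubs of level $n$ in exactly one block, or neither is in any. If these two blocks exist, they lie in the same class, because the templates are $r$-alike and each height has only one hub of level $n$.

Among the remaining blocks, every class which occurs at one root occurs at the other, again because the templates are $r$-alike. It then occurs exactly $\aleph_0$ times at both. Hence there is a class-preserving bijection between the blocks at $v$ and those at $v'$.

Consider a pair of matched blocks $B,B'$ and a type-preserving isomorphism $f$ between their $s$-balls around $v$ and $v'$. Let $y\in B$ be at distance $t$ from $v$, where $1\le t\le s$. The branch at $y$ away from $B$ and the branch at $f(y)$ away from $B'$ have the same type. By induction, their $(s-t)$-balls are isomorphic.

The $s$-ball of the branch rooted at $v$ is obtained from the $s$-balls of the blocks at $v$ by attaching these smaller balls at the vertices $y$. It has no other edges. The same holds for $v'$, so the isomorphisms glue together. ∎

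**Lemma 5.2.** *If the heights of $v,v'\in G$ differ by $j$ and $j\alpha=0$, then $v$ and $v'$ lie in the same orbit.*

*Proof.* Say that $v'$ has the height of $v$ plus $j$, and let $\sigma$ be the automorphism of $M$ from Lemma 4.1. It maps the roles available to $v$ bijectively onto those available to $v'$, and it preserves their multiplicities. We can therefore match the blocks at $v$ with the blocks at $v'$ so that role $u$ corresponds to role $\sigma(u)$. Map each block onto its partner by $\sigma$.

Let $y$ be a newly mapped vertex and $y'$ its image. Their heights again differ by $j$, and their roles in the blocks just used correspond under $\sigma$. So their remaining blocks can be matched in the same way. Continuing along the incidence tree, we obtain an automorphism of $G$. ∎

Corollary 4.2 and Lemmas 5.1 and 5.2 give the following.

**Proposition 5.3.** *The graph $G$ is weakly transitive and has at most $m$ orbits.*

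## 6. The obstruction

We now isolate the local rules which every model must obey. For a vertex $v$ of a graph, let $X_n(v)$ be the set of heads of the $E_n$-arcs leaving $v$. We say that a graph is *regulated* if the following hold for every vertex $v$ and every $n$.

**(L1)** Exactly one $R_n$-arc leaves $v$, and we denote its head by $\rho_n(v)$. Exactly one $D_n$-arc enters $v$. Exactly one $D_n$-arc leaves $v$, and we denote its head by $\delta_n(v)$. Moreover,
$$\delta_n(\rho_{n+1}(v))=\rho_n(\delta_n(v)).$$

**(L2)** The set $X_n(v)$ is non-empty and carries a free transitive action of $A_n$ with the following property. For $g\ne0$ and $x,y\in X_n(v)$, the pair $(x,y)$ is a $T_{n,g}$-arc if and only if $y=x+g$.

**(L3)** The $S_n$-arcs from $X_n(v)$ to $X_n(\rho_n(v))$ form an $A_n$-equivariant bijection $s$. The $P_n$-arcs from $X_{n+1}(v)$ to $X_n(\delta_n(v))$ form a map $\pi$ such that $\pi(x+g)=\pi(x)+p_n(g)$.

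**(L4)** For every $x\in X_{n+1}(v)$ we have
$$\pi(s(x))=s(\pi(x))+a_n.$$

In (L4), each occurrence of $s$ or $\pi$ denotes the map from (L3) on the relevant set. Both sides lie in $X_n(\rho_n(\delta_n(v)))$. The actions and maps are determined by the arcs, so automorphisms respect them.

**Lemma 6.1.** *Every model of $G$ is regulated. If $\ell_n=2$ for all $n$, then every graph whose balls of radius $10$ are all isomorphic to those of $G$ is regulated.*

*Proof.* We first check $G$ itself. Every vertex is a hub of level $n$ in exactly one block, and a hub of level $n+1$ in exactly one block. All arcs between two vertices of a block belong to that block. Thus each of the rules is a statement about a single copy of $M$.

There, (L1)–(L3) can be read from the table in Section 4. For $x=(i,n+1,z)$, both sides of (L4) are equal to
$$\bigl(i+1,\;n,\;p_n(z)+(i+1)a_n\bigr).$$

Now fix $v$ and $n$, and put $\ell=\max(\ell_n,\ell_{n+1})$. The rules for $v$ and $n$ mention only vertices within distance $\ell+4$ of $v$. They mention only colours of length at most $\ell$. By Observation 2.2(2), their validity is determined by the ball of radius $2\ell+6$ around $v$. For $\ell=2$ this radius is $10$. ∎

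**Proposition 6.2.** *Every regulated graph $H$ has at least $m$ orbits.*

*Proof.* We define an automorphism-invariant map $\xi\colon H\to\varprojlim^1A_n$.

By (L1), each $\delta_n$ is a bijection of the vertex set. Given a vertex $v$, put $v_0=v$ and $v_{n+1}=\delta_n^{-1}(v_n)$. Choose points $b_n\in X_n(v_n)$ and define $c_n\in A_n$ by
$$\pi(b_{n+1})=b_n+c_n.$$
By (L2), any other choice of points has the form $b_n+g_n$. By (L3), it replaces $c$ by $c-\partial g$. Hence $\xi(v)=[c]$ is well defined. It is constant on orbits, since the construction uses only the coloured arcs.

Let $w=\rho_0(v)$. By (L1) and induction, $w_n=\rho_n(v_n)$ for all $n$. So we may compute $\xi(w)$ using the points $s(b_n)\in X_n(w_n)$. By (L3) and (L4),
$$\pi(s(b_{n+1}))=s(\pi(b_{n+1}))+a_n=s(b_n)+c_n+a_n.$$
Therefore
$$\xi(\rho_0(v))=\xi(v)+\alpha\qquad\text{for every vertex }v.$$
It follows that $\xi$ takes $m$ distinct values on the sequence $v,\rho_0(v),\rho_0^2(v),\dots$. ∎

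## 7. Hiding the twist: Proof of Theorem 1.4

Parts (1)–(3) of Theorem 1.4 follow from Proposition 5.3, Lemma 6.1 and Proposition 6.2.

For part (4), assume that $\ell_n=n+2$ and fix $r\ge1$. Put $a'_n=a_n$ for $n<4r$ and $a'_n=0$ otherwise. Then $[a']=0$ by Observation 2.1, so $G(a')$ is vertex-transitive by Lemma 5.2. In view of Lemma 5.1, it remains to prove the following.

**Claim 7.1.** *The templates $M=M(a)$ and $M'=M(a')$ are $r$-alike.*

*Proof.* The argument is symmetric in $M$ and $M'$, and Corollary 4.2 allows us to adjust heights. So it suffices to find, for each $u\in M$, some $u'\in M'$ with a type-preserving isomorphism of their $r$-balls.

If $u$ has level at most $3r$, its ball lies in $M_{\le4r}=M'_{\le4r}$ and we take $u'=u$.

Suppose that the level of $u$ exceeds $3r$. Then all vertices of its ball have level greater than $2r$. Consequently, every horizontal gadget meeting the ball has length greater than $2r$.

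By *column $i$* we mean the hubs and points of height $i$ together with the non-horizontal gadgets between them. A path between different columns crosses a horizontal gadget from one terminal to the other. Any two vertices of the ball are joined inside the ball by a path of length at most $2r$. Hence the ball meets at most one column. The same holds for every vertex of $M'$ of level greater than $3r$.

If the ball meets no column, it lies in the interior of one horizontal gadget, and the corresponding vertex of $M'$ has the same ball.

Otherwise it meets exactly one column, say column $i$. Let $N$ be the level of $u$ plus $r$. Let $C$ be the subgraph of $M_{\le N}$ induced on column $i$ and on the interiors of the horizontal gadgets with a terminal in this column. Define $C'\subseteq M'_{\le N}$ in the same way. The ball of $u$ lies in $C$.

By Observation 2.1, choose $g_0,\dots,g_N$ with
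$$g_n-p_n(g_{n+1})=i\,(a'_n-a_n)\qquad\text{for }n<N.$$
Fix the hubs of column $i$ and send $(i,n,x)$ to $(i,n,x+g_n)$. This map carries the arcs of column $i$ in $M_{\le N}$ onto those of column $i$ in $M'_{\le N}$. For the colour $P_n$ this is the identity
$$p_n(x)+i\,a_n+g_n=p_n(x+g_{n+1})+i\,a'_n.$$

Every hub or point is the tail of exactly one horizontal gadget and the head of exactly one. The other terminals of these gadgets do not belong to $C$ or $C'$. Hence the map extends to an isomorphism $C\to C'$ preserving types and levels.

Let $u'$ be the image of $u$. Its $r$-ball in $M'$ meets column $i$, so it meets no other column and lies in $C'$. Thus the isomorphism maps the ball of $u$ onto the ball of $u'$. ∎

This finishes the proof of Theorem 1.4.

## 8. Applications

### 8.1. Prescribed numbers of orbits

*Proof of Theorems 1.1 and 1.2.* By Theorem 1.4, it is enough to find a tower with a class of order $m$.

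If $m$ is finite, choose a prime $q$ not dividing $m$ and let $\theta=1/m$, considered as a $q$-adic integer. If $m=\infty$, let $q=2$ and let $\theta$ be an irrational $2$-adic integer. Write $\theta=\sum_na_nq^n$ with $0\le a_n<q$. Put $A_n=\mathbb Z$ and $p_n(x)=qx$.

We claim that $j[a]=0$ if and only if $j\theta\in\mathbb Z$. If $\partial g=ja$, then
$$g_0=j\sum_{n<N}a_nq^n+q^Ng_N\qquad\text{for all }N.$$
Passing to the $q$-adic limit gives $j\theta=g_0\in\mathbb Z$. Conversely, if $j\theta\in\mathbb Z$, then the numbers
$$g_N=q^{-N}\Bigl(j\theta-j\sum_{n<N}a_nq^n\Bigr)$$
are integers and satisfy $\partial g=ja$.

So $[a]$ has order $m$. Theorem 1.1 follows by taking $\ell_n=2$, and Theorem 1.2 by taking $\ell_n=n+2$. ∎

### 8.2. There is no Borel criterion

We use the fact that the set of trees $T\subseteq\mathbb N^{<\mathbb N}$ with an infinite path is complete analytic, and in particular not Borel [Kec95, Theorem 27.1].

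*Proof of Theorem 1.3.* A model of a countably infinite connected graph is countably infinite. Having a transitive model therefore asserts the existence of a graph on $\mathbb N$, of countably many of its automorphisms, and of countably many isomorphisms of balls. This is an analytic condition.

Let $T$ be a tree. Adding all strictly decreasing sequences to $T$ does not affect the existence of an infinite path. We may thus assume that every level $T_n$ is non-empty.

A *valuation* of level $n$ is a finitely supported function $\chi\colon T_n\to\mathbb Z/2\mathbb Z$. It is *even* or *odd* according to the size of its support. For a valuation $\chi$ of level $n+1$, let $p_n(\chi)(t)$ be the sum of the values of $\chi$ on the children of $t$. The map $p_n$ is additive and preserves parity.

Let $A_n$ be the group of even valuations of level $n$. Let $e_n$ be the indicator function of the lexicographically first node of $T_n$, and put
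$$a_n=e_n-p_n(e_{n+1})\in A_n.$$
Substituting $\chi_n=e_n-g_n$, we see that $[a]=0$ if and only if there are odd valuations $\chi_n$ with $\chi_n=p_n(\chi_{n+1})$ for all $n$.

If such valuations exist, their supports are non-empty, and every node in the support of $\chi_n$ has a child in the support of $\chi_{n+1}$. This yields an infinite path. Conversely, the indicator functions of the nodes of an infinite path are such valuations.

Let $G_T$ be the graph constructed from these data with $\ell_n=2$. All choices in its construction can be made using fixed enumerations, so $T\mapsto G_T$ is a Borel map into the space of graphs on $\mathbb N$.

By Theorem 1.4, $G_T$ is always connected and weakly transitive. It is vertex-transitive if $T$ has an infinite path, and it has no vertex-transitive model otherwise. Both statements of the theorem follow. ∎

## 9. Conclusion

Our graphs have infinite degree, as every example must by Proposition 3.1. They are uniform at vertices but far from uniform at edges, since edges of different gadgets can be told apart locally.

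**Question 9.1.** Is there a connected graph without a vertex-transitive model in which, for every $r$, the $r$-neighbourhoods of all oriented edges are isomorphic?

We have only forced models to have many orbits. The graphs $G(a)$ themselves have large vertex stabilisers, because of the infinite multiplicities in Section 5.

**Question 9.2.** Is there a connected weakly transitive graph with more than one vertex all of whose models have a trivial automorphism group?
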